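# On the effective galvanomagnetic characteristics of polycrystals in high magnetic fields. Exact solution for closed Fermi surfaces and sharp bounds for open ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equation for the effective conductivity tensor of a polycrystal is derived in which the small parameter is the inverse magnetic field $1/H$, and not the anisotropy of the grains. For metals with closed Fermi surfaces, of any anisotropy, compensated or not, it gives the leading terms of all the elements of this tensor. It also gives the first corrections to the longitudinal and transverse elements, which are of relative order $1/|H|$ and do not depend on the sizes and shapes of the grains. For metals with open orbits and a common Hall constant, the transverse effective conductivity is determined up to a constant factor. For a corrugated cylinder it is proved to be of order $H^{-4/3}$.

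## 1 Introduction

The effective conductivity tensor (ECT) of a random medium generally depends on all the details of its structure, and it can seldom be calculated exactly (see the survey [1]). The classical exceptions are layered media, where one averages a partially inverted tensor, as Backus did in elasticity [2], and the two-dimensional media of Dykhne [3]. In a magnetic field it is also known that a uniform antisymmetric part of the local conductivity tensor (LCT) passes unchanged into ECT [4]. Briane and Milton [5] obtained strong-field bounds for three-dimensional media whose LCT is everywhere uniaxial about the field, which is not the case in a polycrystal.

Kaganova and Kaganov [6] found a further exact solution. They considered polycrystals of metals with closed Fermi surfaces and unequal numbers of electrons and holes, $n_e\ne n_h$. Summing the perturbation series, they obtained for $H\to\infty$ the longitudinal effective conductivity $1/\langle 1/S\rangle$, where $S$ is the longitudinal conductivity of a grain. The Hall element turned out to be that of the single crystal. Their derivation needs the series to converge, which restricts the anisotropy, and it does not estimate the error. They postponed the case $n_e=n_h$, and they considered it likely that the transverse element admits no exact solution.

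For open Fermi surfaces the known results are approximate. Ziman [7] averaged the conductivity over orientations, and Lifshitz and Peschanskii [8] averaged the resistivity. Effective-medium calculations were made by Stachowiak [9] and by Stroud and Pan [10]; see also Korzh [11]. Dreizin and Dykhne [12] estimated the transverse conductivity from an analogy with diffusion and arrived at the anomalous law $H^{-4/3}$. Bergman and Stroud [13] recovered this exponent within the effective-medium approximation for mixtures with different Hall constants. In their calculation the grains act as thin pancakes and the longitudinal resistivity is averaged. This picture also underlies our approach.

In this paper we do not assume that any series converges. For closed Fermi surfaces we prove the result of [6] for arbitrary anisotropy and compensation, and we calculate the transverse element exactly. We also obtain the next terms, with a bound on the remainder; see Eqs. (22), (25) and (26). They show that the resistivity of a polycrystal contains a universal term that is nonanalytic in $H$. For open orbits we prove two-sided bounds, Eq. (29), for an arbitrary distribution of the open-orbit conductivity. The exponent $4/3$ that follows for a corrugated cylinder is not new, but to our knowledge it has not been proved for this model before.

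The paper is arranged as follows. In Section 2 we describe the medium and derive an exact equation for ECT. In Section 3 we solve it asymptotically for closed Fermi surfaces and consider an ellipsoid as an example. Section 4 deals with open orbits. Section 5 contains concluding remarks.

## 2 Exact Equation for ECT of Polycrystals in High Magnetic Field

By $\langle\dots\rangle$ we denote the ensemble average, and for a statistically homogeneous field we put $\|X\|^2=\langle|X|^2\rangle$. We make three assumptions about the polycrystal.

(i) The partition of space into grains is statistically homogeneous, isotropic and ergodic. The orientations of the grains are uniformly distributed, and are independent of one another and of the partition.

(ii) The grains are convex. Their diameters are less than the unit of length, and their volumes are at least $v_0>0$.

(iii) For some $r\in(0,1)$, consider the cubes of side $r$ centered at $(0,0,2i)$, $i=1,2,\dots$. The number $\tau$ of the first cube lying inside a single grain satisfies $\langle\tau^4\rangle<\infty$.

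Assumption (iii) excludes very long boundaries parallel to the field and holds for any exponentially mixing partition. It is used only for the lower bound in Section 4. An example to keep in mind is the Voronoi partition of a saturated random sequential packing of equal balls [14].

Let the field be directed along the axis $x_3=z$, with $H>0$. We measure it in units of the field at which the cyclotron radius equals the mean free path, and put $\gamma=1/H\le1$. Conductivities are measured in units of a typical zero-field value. Greek indices take the values 1, 2, and $J_{ik}=e_{ik3}$. We write LCT as

$$\sigma=hJ+m,\qquad h=1/R_\infty H, \tag{1}$$

where $1/R_\infty\propto n_e-n_h$ is the same in all the grains and may vanish. To describe the magnitudes of the elements of $m$, we define a matrix $D$ by

$$|\mathbf E|_D^2=\mathbf E\cdot D\mathbf E=E_3^2+\gamma^2E_\perp^2+w\,(\mathbf n\cdot\mathbf E)^2 . \tag{2}$$

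Here $w\in[0,1]$ is the conductivity due to open or very elongated orbits, and the unit vector $\mathbf n\perp\mathbf H$ is their direction. Both are determined by $\mathbf H$ and the orientation of the grain. We suppose that

$$\mathbf E\cdot m\mathbf E\ge c\,|\mathbf E|_D^2,\qquad |\mathbf E'\cdot m\mathbf E|\le C\,|\mathbf E'|_D|\mathbf E|_D . \tag{3}$$

Throughout, $c$ and $C$ denote positive constants independent of $\gamma$. The ratio $C/c$ is arbitrary, so the anisotropy is not restricted. Equation (3) expresses the orders of magnitude given by the single-crystal theory [8,15]. For closed Fermi surfaces $w=0$.

For each $\langle\mathbf E\rangle$ the equations $\operatorname{rot}\mathbf E=0$, $\operatorname{div}\sigma\mathbf E=0$ have a unique homogeneous solution with $\|\mathbf E\|<\infty$, and ECT is defined by $\langle\sigma\mathbf E\rangle=\sigma^{ef}\langle\mathbf E\rangle$. Any homogeneous square-integrable fields with $\operatorname{rot}\mathbf E=0$ and $\operatorname{div}\mathbf j=0$ satisfy

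$$\langle\mathbf E\cdot\mathbf j\rangle=\langle\mathbf E\rangle\cdot\langle\mathbf j\rangle . \tag{4}$$

For these standard facts see [16]. Since $\operatorname{div}J\mathbf E=0$, the current $\mathbf i=m\mathbf E$ is divergence-free, and $\sigma^{ef}=hJ+m^{ef}$ [4]. By axial symmetry, ECT has three independent elements: $\sigma_\parallel^{ef}=\sigma_{33}^{ef}$, $\sigma_\perp^{ef}=\sigma_{11}^{ef}$ and $\sigma_H^{ef}=\sigma_{12}^{ef}$.

Until Section 4 we set $w=0$. As for a layered medium, we pass to the fields

$$\mathbf F=(\gamma E_1,\gamma E_2,i_3),\qquad \mathbf G=(i_1/\gamma,\,i_2/\gamma,\,E_3). \tag{5}$$

The Ohm law becomes $\mathbf G=M\mathbf F$, where

$$M_{33}=\frac1{m_{33}},\quad M_{\alpha3}=\frac{m_{\alpha3}}{\gamma m_{33}},\quad M_{3\alpha}=-\frac{m_{3\alpha}}{\gamma m_{33}},\quad M_{\alpha\beta}=\frac1{\gamma^2}\Big(m_{\alpha\beta}-\frac{m_{\alpha3}m_{3\beta}}{m_{33}}\Big). \tag{6}$$

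Since $\mathbf F\cdot\mathbf G=\mathbf E\cdot\mathbf i$, Eq. (3) gives $|M|\le C$ and $\mathbf F\cdot M\mathbf F\ge cF^2$. The tensor defined by $\langle\mathbf G\rangle=M^{ef}\langle\mathbf F\rangle$ has the nonzero elements

$$M^{ef}_{33}=1/\sigma_\parallel^{ef},\qquad M^{ef}_{\alpha\beta}=\gamma^{-2}\big[\sigma_\perp^{ef}\delta_{\alpha\beta}+(\sigma_H^{ef}-h)J_{\alpha\beta}\big]. \tag{7}$$

Again by axial symmetry,

$$M=\langle M\rangle+\Delta,\qquad \langle M\rangle=\operatorname{diag}(A,A,B)+A_HJ,\qquad c\le A,B\le C. \tag{8}$$

Let $\mathbf G=\langle M\rangle\mathbf F+\mathbf P$, and consider the Fourier amplitudes with $\mathbf k\ne0$. Put $\mathbf q=\gamma\mathbf k_\perp$. The amplitude of $\mathbf E$ is $\mathbf k\varphi$, so the field equations read

$$\mathbf F_\perp=\mathbf q\varphi,\qquad k_3\varphi=BF_3+P_3,\qquad Aq^2\varphi+\mathbf q\cdot\mathbf P_\perp+k_3F_3=0 .$$

Their solution is $\mathbf F=-\Gamma\mathbf P$, where

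$$\Gamma(\mathbf k)=\frac1{ABq^2+k_3^2}\begin{pmatrix}B\,\mathbf q\mathbf q^T&-k_3\mathbf q\\ k_3\mathbf q^T&Aq^2\end{pmatrix}. \tag{9}$$

We put $\Gamma(0)=0$, and we denote a function of $\mathbf k$ and the corresponding convolution operator by the same letter. The adjoint of $\Gamma$ is $\Gamma^T$. Evidently,

$$|\Gamma|\le C\theta,\qquad \theta(\mathbf k)=\min\big(1,\ \gamma k_\perp/|k_3|\big),\qquad\theta(0)=0. \tag{10}$$

Thus $\Gamma$ is small except for wave vectors almost perpendicular to $\mathbf H$. Taking $\mathbf P=\Delta\mathbf F$, we obtain the exact equation $(1+\Gamma\Delta)\mathbf F=\langle\mathbf F\rangle$.

Let us show that $1+\Gamma\Delta$ has a bounded inverse even when its Neumann series diverges. For any $\mathbf P$ put $\mathbf Z=\Gamma\mathbf P$. The pair $\mathbf F=-\mathbf Z$, $\mathbf G=\mathbf P-\langle M\rangle\mathbf Z$ solves the field equations and has $\langle\mathbf F\rangle=0$. Hence Eq. (4) gives $\langle\mathbf Z\cdot\mathbf P\rangle=\langle\mathbf Z\cdot\langle M\rangle\mathbf Z\rangle$.

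Now let $(1+\Gamma\Delta)\mathbf X=\mathbf Y$, and take $\mathbf P=-\Delta\mathbf X$, so that $\mathbf Z=\mathbf X-\mathbf Y$. The last identity becomes $\langle\mathbf Z\cdot M\mathbf Z\rangle=-\langle\mathbf Z\cdot\Delta\mathbf Y\rangle$, whence $\|\mathbf X\|\le C\|\mathbf Y\|$. The same bound holds with $t\Delta$ in place of $\Delta$ for all $t\in[0,1]$, so the operator is invertible by continuation in $t$. Consequently,

$$M^{ef}=\langle M\rangle+\langle\Delta T\rangle,\qquad T=(1+\Gamma\Delta)^{-1},\qquad\|T\|\le C. \tag{11}$$

Here and below an operator under the average acts on constant vectors.

## 3 Exact Solution for Polycrystals of Metals with Closed Fermi Surfaces

In place of the infinite series we use the identity $T=1-K+K^2-K^3+K^2TK^2$, where $K=\Gamma\Delta$. With the matrix fields $f=\Delta\Gamma\Delta$ and $f^*=\Delta^T\Gamma^T\Delta^T$, it gives

$$M^{ef}=\langle M\rangle-\langle f\rangle+\langle\Delta\Gamma f\rangle-\langle f^{*T}\Gamma f\rangle+\big\langle(\Gamma^Tf^*)^T\Delta T\,\Gamma f\big\rangle. \tag{12}$$

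We calculate $\langle f\rangle$ and show that the last three terms are of higher order in $\gamma$.

Let $1_g$ be the indicator of the grain $g$, and let $\Delta_g$ be the value of $\Delta$ in it. By $\langle\!\langle X_g\rangle\!\rangle$ we denote the mean sum of $X_g$ over the grains in a unit volume. For quantities that move with the partition under translations, homogeneity gives

$$\Big\langle\sum_g\phi_g(0)\Big\rangle=\Big\langle\!\!\Big\langle\int\phi_g\,d^3r\Big\rangle\!\!\Big\rangle,\qquad \Big\langle\!\!\Big\langle\sum_{g'}X_{gg'}\Big\rangle\!\!\Big\rangle=\Big\langle\!\!\Big\langle\sum_{g'}X_{g'g}\Big\rangle\!\!\Big\rangle\qquad(\phi,X\ge0).$$

Let $W(\mathbf r)$ be the probability that $0$ and $\mathbf r$ lie in one grain. By (i), $\langle\Delta(0)\otimes\Delta(\mathbf r)\rangle=\langle\Delta\otimes\Delta\rangle W(\mathbf r)$. With the unitary Fourier transform, the spectral density of $W$ is

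$$\widetilde W(\mathbf k)=\langle\!\langle|\hat1_g(\mathbf k)|^2\rangle\!\rangle,\qquad\int\widetilde W\,d^3k=1. \tag{13}$$

It depends on $|\mathbf k|$ only, while $\Gamma$ and $\theta$ depend only on the direction of $\mathbf k$. We denote the average over directions by a bar and put $\mu=k_3/|\mathbf k|$. Fix $a\in(0,1/2)$; the constants may depend on $a$. Since $\theta\le\min(1,\gamma/|\mu|)$,

$$\overline{\theta^2}\le2\gamma,\qquad\overline{|\mu|^{2a}\theta^2}\le C\gamma^{1+2a}. \tag{14}$$

The off-diagonal blocks of $\Gamma$ are odd in $k_3$ and have zero average. Also,

$$\int_0^1\frac{\gamma^2(1-\mu^2)\,d\mu}{AB\gamma^2(1-\mu^2)+\mu^2}=\frac{\pi\gamma}{2\sqrt{AB}}+O(\gamma^2).$$

Therefore $\langle f\rangle$ reduces to a one-point average:

$$\langle f\rangle=\langle\Delta\overline\Gamma\Delta\rangle,\qquad\overline\Gamma=\frac{\pi\gamma}{4\sqrt{AB}}\operatorname{diag}(B,B,2A)+O(\gamma^2). \tag{15}$$

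To estimate the other terms we use the one-dimensional Hardy inequality [17],

$$\int|\phi(x)|^2|x|^{-2a}dx\le C\int|k|^{2a}|\hat\phi(k)|^2dk,\qquad0<a<1/2. \tag{16}$$

For an interval $I$ of length at most 1 it implies the first of the following inequalities, and the second follows by duality:

$$\int_I|\phi|^2dx\le C\int|k|^{2a}|\hat\phi|^2dk,\qquad\int|k|^{-2a}|\widehat{1_I\phi}|^2dk\le C\int_I|\phi|^2dx. \tag{17}$$

By (ii), the grains cut a straight line into intervals, and a unit segment contains at most $C$ of their endpoints. Hence $1-W(\mathbf r)\le C|\mathbf r|$, and

$$\int|\mathbf k|^{2a}\widetilde W\,d^3k=\text{const}\int\frac{1-W(\mathbf r)}{|\mathbf r|^{3+2a}}\,d^3r\le C. \tag{18}$$

Let $\Phi_g=\Gamma1_g$ be the field produced by one grain. Then $\Gamma\Delta=\sum_g\Phi_g\Delta_g$, with convergence in mean square. Indeed, this is clear for rapidly decreasing kernels, and it extends to $\Gamma$ because the mean squares of both sides are bounded by $C\int|\Gamma|^2\widetilde Wd^3k$. We also introduce the norm

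$$\|\phi\|_a^2=\int(1+|k_1|^{2a}+|k_2|^{2a})\,|\hat\phi|^2d^3k.$$

Each grain lies in a horizontal slab of thickness 1. Using the first inequality (17) in the variable $z$, and then Eqs. (14) and (18), we find

$$\Big\langle\!\!\Big\langle\int_g|\Phi_g|^2d^3r\Big\rangle\!\!\Big\rangle\le C\int|k_3|^{2a}\theta^2\widetilde W\,d^3k\le C\gamma^{1+2a}. \tag{19.a}$$

Directly from Eqs. (14) and (18),

$$\langle\!\langle\|\Phi_g\|_a^2\rangle\!\rangle\le C\gamma. \tag{19.b}$$

In the third-order term of Eq. (12), the average over orientations vanishes unless all three factors $\Delta$ belong to the same grain. Thus

$$\langle\Delta\Gamma f\rangle=\Big\langle\sum_g1_g\Delta_g\Phi_g\Delta_g\Phi_g\Delta_g\Big\rangle=O(\gamma^{1+2a})$$

by Eq. (19.a).

For the last two terms we need the inequality

$$\sum_g\|1_g\phi\|_a^2\le C\|\phi\|_a^2 . \tag{20}$$

It suffices to prove it on each line parallel to axis 1 or 2. On a line, $\int|k|^{2a}|\hat\phi|^2dk$ is proportional to

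$$[\phi]^2=\iint|\phi(x)-\phi(y)|^2\,|x-y|^{-1-2a}dx\,dy.$$

Let $I$ run over the intervals cut out by the grains, and $p$ over their endpoints. Separating the pairs with both points in $I$ from those with one point outside, we get

$$\sum_I[1_I\phi]^2\le[\phi]^2+C\sum_p\int_{|x-p|<1}|\phi|^2|x-p|^{-2a}dx\le[\phi]^2+C\sum_p[\chi_p\phi]^2 .$$

Here we applied Eq. (16) to $\chi_p\phi$, where $\chi_p$ is a Lipschitz cutoff equal to 1 for $|x-p|<1$ and to 0 for $|x-p|>2$. We have $\sum_p\chi_p^2\le C$ and $\sum_p|\chi_p(x)-\chi_p(y)|^2\le C\min(1,|x-y|^2)$. So the last sum is at most $C([\phi]^2+\int|\phi|^2dx)$, which proves Eq. (20).

Now we write $f=f_0+f_1$, where

$$f_0=\sum_g1_g\Delta_g\Phi_g\Delta_g,\qquad f_1=\sum_{g\ne g'}1_g\Delta_g\Phi_{g'}\Delta_{g'} .$$

By Eq. (19.a), $\|f_0\|^2\le C\gamma^{1+2a}$. For a fixed partition, the terms of $f_1$ belonging to different unordered pairs $\{g,g'\}$ are uncorrelated. Hence, for any smooth rapidly decreasing kernel $\psi$,

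$$\|\psi*f_1\|^2\le C\,\Big\langle\!\!\Big\langle\sum_{g'}\int|\psi*(1_g\Phi_{g'})|^2d^3r\Big\rangle\!\!\Big\rangle .$$

This means that the spectral density of $f_1$ does not exceed $C\langle\!\langle\sum_{g'}|\widehat{1_g\Phi_{g'}}|^2\rangle\!\rangle$.

Since $2a<1$, we have $\theta\le(\gamma k_\perp/|k_3|)^{2a}$. We apply the second inequality (17) in the variable $z$, interchange $g$ and $g'$, and use Eqs. (20) and (19.b):

$$\|\theta^{1/2}f_1\|^2\le C\gamma^{2a}\Big\langle\!\!\Big\langle\sum_{g'}\|1_g\Phi_{g'}\|_a^2\Big\rangle\!\!\Big\rangle=C\gamma^{2a}\Big\langle\!\!\Big\langle\sum_{g'}\|1_{g'}\Phi_g\|_a^2\Big\rangle\!\!\Big\rangle\le C\gamma^{1+2a}. \tag{21}$$

Thus $\|\theta^{1/2}f\|^2\le C\gamma^{1+2a}$, and the same argument applies to $f^*$. By Eqs. (10) and (11), each of the last two terms of Eq. (12) is at most $C\|\theta^{1/2}f^*\|\,\|\theta^{1/2}f\|$. Putting $\eta=1-2a$, we obtain our main formula. For every $\eta>0$,

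$$\boxed{\;M^{ef}=\langle M\rangle-\frac{\pi}{4H\sqrt{AB}}\,\big\langle\Delta\operatorname{diag}(B,B,2A)\,\Delta\big\rangle+O(H^{-2+\eta}).\;} \tag{22}$$

The first term is the answer for layers perpendicular to the field. The second term is quadratic in $\Delta$, but it is exact for any anisotropy. Both contain only averages over the orientation of one crystal.

Let us express the result through the usual high-field coefficients [6,15]. We suppose that, uniformly in the orientation,

$$\begin{aligned}
m_{33}&=S+O(\gamma^2),& m_{\alpha\beta}&=\gamma^2s_{\alpha\beta}+\gamma^3tJ_{\alpha\beta}+O(\gamma^4),\\
m_{\alpha3}&=\gamma b_\alpha+\gamma^2s_{\alpha3}+O(\gamma^3),& m_{3\alpha}&=-\gamma b_\alpha+\gamma^2s_{\alpha3}+O(\gamma^3).
\end{aligned} \tag{23}$$

The coefficients are bounded, and $S$ and the symmetric matrix $s_{\alpha\beta}$ are uniformly positive. Then Eq. (3) holds for small $\gamma$.

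From Eq. (6), $M=M^0+\gamma M^1+O(\gamma^2)$, where $M^1$ is antisymmetric and $M^0$ is symmetric. The elements of $M^0$ are $1/S$, $b_\alpha/S$ and $N_{\alpha\beta}=s_{\alpha\beta}+b_\alpha b_\beta/S$. Up to $O(\gamma^2)$ we may therefore take

$$A=\tfrac12\big\langle s_{11}+s_{22}+b^2/S\big\rangle,\qquad B=\langle1/S\rangle,\qquad b^2=b_1^2+b_2^2. \tag{24}$$

Equations (7) and (22) now give all the elements of ECT:

$$\frac1{\sigma_\parallel^{ef}}=B-\frac{\beta_\parallel}H+O(H^{-2+\eta}), \tag{25.a}$$

$$\sigma_\perp^{ef}=\frac A{H^2}-\frac{\beta_\perp}{H^3}+O(H^{-4+\eta}), \tag{25.b}$$

$$\sigma_H^{ef}=\frac1{R_\infty H}+\frac1{H^3}\Big\langle t+\frac{s_{13}b_2-s_{23}b_1}S\Big\rangle+O(H^{-4+\eta}), \tag{25.c}$$

where

$$\beta_\parallel=\frac\pi{4\sqrt{AB}}\Big[B\Big\langle\frac{b^2}{S^2}\Big\rangle+2A\Big\langle\Big(\frac1S-B\Big)^2\Big\rangle\Big], \tag{26.a}$$

$$\beta_\perp=\frac\pi{8\sqrt{AB}}\Big[B\Big\langle\sum_{\alpha\beta}(N_{\alpha\beta}-A\delta_{\alpha\beta})^2\Big\rangle+2A\Big\langle\frac{b^2}{S^2}\Big\rangle\Big]. \tag{26.b}$$

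The first terms of Eqs. (25.a) and (25.c) are the result of [6]. The second-order contribution $\langle b^2\rangle/2\langle S\rangle$ to $H^2\sigma_\perp^{ef}$, noted there, is the lowest approximation to the term $\langle b^2/S\rangle/2$ of Eq. (24).

As an example, consider a uniaxial ellipsoidal Fermi surface in the relaxation time approximation. The Hall resistivity is then $R_\infty H$ for every orientation. The symmetric part of the resistivity does not depend on $H$ and equals $\rho_{ik}=\bar\rho\,\delta_{ik}+\delta\rho\,(u_iu_k-\delta_{ik}/3)$. Here $\mathbf u$ is the axis of the ellipsoid, and $\delta\rho$ is the difference between the resistivities along and across it.

Comparing the Joule heat in the two representations as $\gamma\to0$, we have $\rho=U^TM^0U$, where $U$ acts as $R_\infty J^T$ on the transverse components and as 1 on the longitudinal one. Hence $B=R_\infty^2A=\bar\rho$. The required averages are $\langle(u_3^2-1/3)^2\rangle=4/45$ and $\langle u_1^2u_2^2\rangle=1/15$. Inverting ECT, we obtain

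$$\rho_\parallel^{ef}=\bar\rho-\frac{7\pi}{90}\frac{(\delta\rho)^2}{|R_\infty H|}+O(H^{-2+\eta}),\qquad
\rho_\perp^{ef}=\bar\rho-\frac{13\pi}{180}\frac{(\delta\rho)^2}{|R_\infty H|}+O(H^{-2+\eta}). \tag{27}$$

These formulas hold for any ratio of the effective masses.

## 4 Effective Conductivity of Polycrystals of Metals with Open Orbits

We now allow $w\ne0$ in Eq. (2). By (i), the direction $\mathbf n$ is uniformly distributed in the transverse plane and is independent of $w$.

The main example is a corrugated cylinder. When its axis makes a small angle $\vartheta$ with the transverse plane, the orbits are elongated by a factor of order $1/\vartheta$ [8]. As the model of this metal we take Eq. (3) with

$$w=\gamma^2/(\gamma^2+\sin^2\vartheta), \tag{28}$$

where $\sin\vartheta$ is uniformly distributed on $[0,1]$.

We shall prove that for any distribution of $w$

$$\boxed{\;c\lambda\le\sigma_\perp^{ef}\le C\lambda,\qquad|\sigma_H^{ef}-h|\le C\lambda,\qquad\lambda=\gamma^2+\big\langle\min(w,\sqrt\lambda)\big\rangle .\;} \tag{29}$$

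The last equation has a unique positive root, because its right-hand side divided by $\lambda$ decreases from $\infty$ to 0. Also $\lambda\le2$. The constants depend only on those in Eq. (3) and in (ii), (iii). We put $L=\lambda^{-1/2}$ and $\|X\|_D^2=\langle|X|_D^2\rangle$, and we define $\|X\|_{D^{-1}}$ likewise.

Let $\mathbf E$ be the true field with $\langle\mathbf E\rangle=\mathbf e_1$. Let $\mathbf E'$ be any curl-free field with the same mean, and let $\mathbf j'$ be any divergence-free field with $\langle j_1'\rangle=1$. By Eq. (4), $\sigma_\perp^{ef}=\langle\mathbf E\cdot m\mathbf E\rangle=\langle\mathbf E'\cdot m\mathbf E\rangle$ and $\langle\mathbf E\cdot\mathbf j'\rangle=1$. Together with Eq. (3), this gives

$$c\,\|\mathbf j'\|_{D^{-1}}^{-2}\le\sigma_\perp^{ef}\le C\,\|\mathbf E'\|_D^2 . \tag{30}$$

If $\tilde{\mathbf E}$ is the true field with mean $\mathbf e_2$, then $|\sigma_H^{ef}-h|=|\langle\mathbf E\cdot m\tilde{\mathbf E}\rangle|\le C\sigma_\perp^{ef}$. So it remains to construct trial fields. We build them on lattices with a uniformly distributed random shift, which makes them homogeneous. Averaging over the shift at the end does not increase the norms in Eq. (30).

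We start with the upper bound. Call a grain *strong* if $w>\sqrt\lambda$. By the definition of $\lambda$, its probability $p$ of being strong is at most $\sqrt\lambda$. Fix a small constant $\varepsilon\le1/2$. If $\varepsilon L<1$, the field $\mathbf E'=\mathbf e_1$ suffices. Otherwise we divide space into boxes $1\times1\times\varepsilon L$ and mark those that meet a strong grain.

Fix the partition and the shift. A box meets at most $C\varepsilon L$ grains, so it is marked with probability at most $C\varepsilon$. Boxes that do not touch have no grain in common and are marked independently. There are at most $26^N$ chains of $N$ distinct touching boxes starting at a given box, and each contains at least $N/27$ mutually nontouching boxes. The probability of finding a marked chain is thus at most $26^N(C\varepsilon)^{N/27}$, which is less than $2^{-N}$ for small $\varepsilon$. Hence the clusters of touching marked boxes have diameters, counted in boxes, with bounded second moments.

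At a lattice vertex belonging to a cluster, let $V$ be the minimum of $x_1$ over that cluster. At every other vertex let $V=x_1$. Extend $V$ trilinearly to each box, and set $\mathbf E'=\nabla V$. The field $V-x_1$ is homogeneous and has a bounded second moment. Therefore

$$\langle\mathbf E'\rangle=\mathbf e_1,\qquad\langle E_\perp'^2\rangle\le C,\qquad\langle E_3'^2\rangle\le CL^{-2}.$$

In the strong grains $\mathbf E'=0$. Moreover, $\mathbf E'$ depends on the orientations only through the set of strong grains. Given this set, the mean of $w$ in any other grain is at most $\lambda/(1-p)\le2\lambda$. Thus $\|\mathbf E'\|_D^2\le C(L^{-2}+\gamma^2+\lambda)\le C\lambda$, as required.

We turn to the lower bound. If $\lambda\le2\gamma^2$, the current $\mathbf j'=\mathbf e_1$ suffices. Otherwise $\tilde w=\min(w,1/L)$ satisfies $\langle\tilde w\rangle\ge1/(2L^2)$. In this case we let the current run along the field until it reaches grains that can carry it across.

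Let $\chi_{\mathbf a}(\mathbf r_\perp)$, $\mathbf a\in(r/2)\mathbb Z^2$, be the bilinear partition of unity. Each $\chi_{\mathbf a}$ is supported in a square $Q_{\mathbf a}$ of side $r$. For every $\mathbf a$ and every $z_0\in L\mathbb Z$, we inspect in turn the cubes $Q_{\mathbf a}\times[z_0+2i,z_0+2i+r]$, $i\ge1$. Call a cube *interior* if it lies in a single grain. Different interior cubes of this column lie in different grains, so their values of $(\tilde w,\mathbf n)$ are independent.

We select the successive interior cubes with $\tilde w>0$ and with $\mathbf n$ within $30^\circ$ of $\pm\mathbf e_1$, until the sum of their $L\tilde w$ reaches 1. We do the same for $\pm\mathbf e_2$. Any transverse direction is within $75^\circ$ of all the directions in one of these two sectors. Since $L\tilde w\le1$, the selected cubes $g$ satisfy

$$\sum_gL\tilde w_g\le4,\qquad\Sigma\equiv\sum_gL\tilde w_g\,\mathbf n_g\mathbf n_g^T\ge\tfrac1{16}$$

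as a $2\times2$ matrix.

Let us estimate the height $Z$, measured from $z_0$, of the top of the last selected cube. The contributions $Y$ of the interior cubes to either of the two sums are independent, lie in $[0,1]$, and have mean at least $1/(6L)$. So the probability that $n$ of them sum to less than 1 is at most $e\langle e^{-Y}\rangle^n\le e^{1-n/(10L)}$. The number $\nu$ of interior cubes needed therefore has $\langle\nu^4\rangle\le CL^4$, and it is independent of the partition.

Let $\tau_n$ be the number of the $n$-th interior cube. If $\tau_n>2nl$, then at least $n$ of the first $2n$ blocks of $l$ cubes contain no interior cube. By the Markov inequality, $\Pr(\tau_n>2nl)\le2\Pr(\tau>l)$. So (iii) gives $\langle\tau_n^4\rangle\le Cn^4$, and consequently $\langle Z^4\rangle\le CL^4$.

Put $\kappa_g=L\tilde w_g\,\mathbf n_g\cdot\Sigma^{-1}\mathbf e_1$. Then

$$\sum_g\kappa_g\mathbf n_g=\mathbf e_1,\qquad\sum_g|\kappa_g|\le64,\qquad\sum_g\kappa_g^2/\tilde w_g=L\,\mathbf e_1\cdot\Sigma^{-1}\mathbf e_1\le16L.$$

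Let $\zeta_g(z)$ equal $1/r$ on the vertical extent of the cube $g$ and 0 elsewhere. With the pair $(\mathbf a,z_0)$ we associate the current

$$\mathbf v_\perp=L\chi_{\mathbf a}\sum_g\kappa_g\mathbf n_g\zeta_g(z),\qquad
v_3=L\sum_g\kappa_g(\mathbf n_g\cdot\nabla\chi_{\mathbf a})\int_{-\infty}^z[\delta(z'-z_0)-\zeta_g(z')]\,dz' . \tag{31}$$

It vanishes outside $Q_{\mathbf a}\times[z_0,z_0+Z]$. It satisfies $\operatorname{div}\mathbf v=L\,\partial_1\chi_{\mathbf a}\,\delta(z-z_0)$ and $\int\mathbf v_\perp d^3r=L(r/2)^2\mathbf e_1$. The sum $\mathbf j'$ of these currents over all the pairs is locally finite because $\langle Z\rangle<\infty$. It is divergence-free and has $\langle j_1'\rangle=1$.

In each selected cube $\mathbf v_\perp$ is parallel to $\mathbf n_g$. Hence, with $n=\lceil Z/L\rceil$,

$$\int|\mathbf v|^2_{D^{-1}}d^3r\le CL^2\Big(\sum_g\kappa_g^2/\tilde w_g+Z\Big)\le CnL^3 .$$

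Let $p_n$ be the probability of a given value of $n$. There are $Cp_n/L$ currents with this $n$ per unit volume, and at most $Cn$ of them overlap at any point. The squared norm of their sum is therefore at most $Cn^2L^2p_n$. The triangle and Schwarz inequalities give

$$\|\mathbf j'\|_{D^{-1}}\le CL\sum_nn\sqrt{p_n}\le CL\langle n^4\rangle^{1/2}\le CL .$$

By Eq. (30), $\sigma_\perp^{ef}\ge c\lambda$. This completes the proof of Eq. (29).

Let us now show that the longitudinal formula of [6] survives when the elongated orbits are rare. Writing $S=\sigma_{33}$, we claim that

$$\sigma_\parallel^{ef}\,\langle1/S\rangle\to1\quad(\gamma\to0),\qquad\text{if}\quad\lim_{\Lambda\to\infty}\sup_\gamma\Pr(w>\Lambda\gamma^2)=0. \tag{32}$$

The condition implies $\langle w\rangle\to0$. For the model (28) the probability in it is at most $\Lambda^{-1/2}$.

Let $\mathbf E$ now be the true field with mean $\mathbf e_3$. Take any curl-free $\mathbf E'$ with this mean and any divergence-free $\mathbf j'$. By Eq. (4),

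$$\langle(\mathbf E-\mathbf E')\cdot m(\mathbf E-\mathbf E')\rangle=\langle(\mathbf E-\mathbf E')\cdot(\mathbf j'-m\mathbf E')\rangle.$$

So Eq. (3) gives $\|\mathbf E-\mathbf E'\|_D\le C\|\mathbf j'-m\mathbf E'\|_{D^{-1}}$, and hence

$$|\sigma_\parallel^{ef}-\langle j_3'\rangle|\le C\|\mathbf j'-m\mathbf E'\|_{D^{-1}}.$$

Put $\sigma_0=1/\langle1/S\rangle$ and $\mathbf E^0=\sigma_0\mathbf e_3/S$. Then $m\mathbf E^0=\sigma_0\mathbf e_3+\mathbf y$, where $\mathbf y$ is transverse and $|\mathbf y|_{D^{-1}}\le C$. For $\Lambda\ge1$, let $\mathbf y_\Lambda$ equal $\mathbf y$ where $w\le\Lambda\gamma^2$ and 0 elsewhere. Its magnitude is at most $C\sqrt\Lambda\,\gamma$, and its mean vanishes by axial symmetry.

Choose a smooth even function $\Pi(\mathbf k)$, compactly supported away from the plane $k_3=0$, with $\int(1-\Pi)^2\widetilde Wd^3k\le\varepsilon^2$. We set

$$\mathbf E'=\mathbf e_3+\frac{\Pi\,\mathbf k}{k_3}\Big(\frac{\sigma_0}S-1\Big),\qquad
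\mathbf j'=\sigma_0\mathbf e_3+\Pi\,\mathbf y_\Lambda-\mathbf e_3\,\frac{\Pi\,\mathbf k_\perp}{k_3}\cdot\mathbf y_\Lambda .$$

These fields are curl-free and divergence-free, respectively, and $\langle j_3'\rangle=\sigma_0$. The kernels are integrable, so $|\mathbf E'_\perp|\le C_\Pi$, with a constant that depends on $\Pi$. Consequently,

$$\|\mathbf E'-\mathbf E^0\|_D\le C\varepsilon+C_\Pi\sqrt{\gamma^2+\langle w\rangle},$$

$$\|\mathbf j'-m\mathbf E^0\|_{D^{-1}}\le C\sqrt\Lambda\,\varepsilon+C\sqrt{\Pr(w>\Lambda\gamma^2)}+C_\Pi\sqrt\Lambda\,\gamma .$$

Letting $\gamma\to0$, then $\varepsilon\to0$, and then $\Lambda\to\infty$, we obtain Eq. (32).

We apply these results to the corrugated cylinder. For $\gamma^2\le x\le1$, Eq. (28) gives $\frac12\gamma\sqrt x\le\langle\min(w,x)\rangle\le2\gamma\sqrt x$. So $\lambda$ is of the order of $\gamma^2+\gamma\lambda^{1/4}$, that is, of $\gamma^{4/3}$. In high fields,

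$$cH^{-4/3}\le\sigma_\perp^{ef}\le CH^{-4/3},\qquad\sigma_H^{ef}=\frac1{R_\infty H}+O(H^{-4/3}),\qquad\sigma_\parallel^{ef}=\frac{1+o(1)}{\langle1/S\rangle}. \tag{33}$$

As a second example, let $w=1$ in a fraction $p$ of the grains and $w=0$ in the rest. Then $\sigma_\perp^{ef}$ is of the order of $H^{-2}+p^2$. It stays bounded away from zero for any $p>0$, so there is no percolation threshold.

## 5 Conclusions

We end with three remarks. The first concerns the resistivity, which is the measured quantity. For closed Fermi surfaces $\rho_\parallel^{ef}$ is given by Eq. (25.a), and inversion of the transverse block gives

$$\rho_\perp^{ef}=R_\infty^2\Big(A-\frac{\beta_\perp}{|H|}\Big)+O(|H|^{-2+\eta}),\qquad n_e\ne n_h, \tag{34.a}$$

$$\rho_\perp^{ef}=\frac{H^2}A+\frac{\beta_\perp}{A^2}|H|+O(|H|^\eta),\qquad n_e=n_h. \tag{34.b}$$

We have written $|H|$ because the diagonal elements are even in the field. For the corrugated cylinder, Eq. (33) shows that $\rho_\perp^{ef}$ is of order $|H|^{2/3}$ if $n_e\ne n_h$, and of order $|H|^{4/3}$ if $n_e=n_h$. The linear law given by simple averaging over orientations thus does not hold in a bulk polycrystal of this model.

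Second, the expansion (23) gives a single crystal only even powers of $H$ in the diagonal elements of its resistivity. In a polycrystal odd powers of $|H|$ appear. The coefficients (26) are nonnegative, and both vanish only if $M^0$ does not depend on the orientation. Hence the resistivity of an uncompensated polycrystal approaches saturation from below, as $1/|H|$, and that of a compensated one acquires a term linear in $|H|$. These terms are determined entirely by single-crystal data.

Finally, we note the limits of the results. They refer to an unbounded sample with a local Ohm law and no resistance at the grain boundaries. In Eq. (29) the order of magnitude is established, but not the numerical factor. Equation (3) requires a common Hall term $hJ$, so it excludes Fermi surfaces for which the Hall constant on closed orbits changes with the direction of the field.
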